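\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb}
\usepackage{enumitem}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\newtheorem{convention}[equation]{Convention}
\theoremstyle{remark}
\newtheorem{warning}[equation]{Warning}

\newcommand{\F}{\mathbb{F}_2}
\newcommand{\kk}{\Bbbk}
\newcommand{\Ainf}{A_\infty}
\newcommand{\bdy}{\partial}
\newcommand{\id}{\mathrm{id}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\triv}{\mathord{\downarrow}}
\newcommand{\tX}{\widetilde{X}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cS}{\mathcal{S}}
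\newcommand{\ser}{[\![t]\!]}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Tor}{Tor}
\begin{document}

\title{Weighted A-infinity tensor products without multiplihedra}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Lipshitz, Ozsv\'ath and Thurston defined tensor products of one-parameter curved deformations of $\Ainf$-algebras by means of diagonals on a complex of weighted trees. We give a shorter proof of their theorem that diagonals exist with any seed, and that the tensor product depends only on the seed and respects quasi-isomorphisms. The homology of the trees complex is read off from the bar complex of a polynomial ring in two variables. The proof uses no multiplihedra, no geometry of associahedra, and no strictification of units.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Context and motivation}

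This paper simplifies the construction of tensor products of weighted $\Ainf$-algebras due to Lipshitz, Ozsv\'ath and Thurston~\cite{LOT}. A weighted $\Ainf$-algebra is a one-parameter deformation of an $\Ainf$-algebra which may acquire curvature. Such algebras are attached to surfaces in the minus version of bordered Heegaard Floer theory, and bimodules in that theory are defined using the tensor product of two of them. No Floer theory is needed below.

For undeformed algebras, the tensor product goes back to Saneblidze--Umble~\cite{SU} (see also~\cite{MS}). Deformations bring a new choice. If the factors have first-order curvatures $c_1$ and $c_2$, the first-order curvature of the product can be any combination of $c_1\otimes c_2$, $\one\otimes c_2$ and $c_1\otimes\one$. This choice is the \emph{seed}. Amorim~\cite{Amorim} treated the seed $\one\otimes c_2+c_1\otimes\one$ by passing to curved \textit{dg} algebras. The theorem for all seeds is~\cite[Theorem~1.12]{LOT}. We reprove it, together with its unweighted counterpart. We do not discuss the results of~\cite{LOT} on modules and box products.

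\subsection{Statement of results in the unweighted case}

\begin{convention}\label{conv:ring}
Let $R$ be a commutative $\F$-algebra, possibly graded. The $i$th factor of a tensor product is an algebra over a commutative $R$-algebra $\kk_i$, for instance $R$ itself. The tensor product is taken over $R$, which acts centrally on everything.

In~\ref{A3} and~\ref{wA2}, and only there, the underlying complexes are assumed to be \emph{K-flat}: tensoring with them over $R$ preserves acyclicity~\cite{Spaltenstein}. This is automatic if $R$ is a field, or if $R$ is ungraded and the complexes are projective and bounded below.
\end{convention}

An \emph{associahedron diagonal} is a universal formula for operations on a tensor product in terms of pairs of planar trees (Definition~\ref{def:diagonal}). The following is~\cite[Theorem~1.1]{LOT}, where it is credited to~\cite{SU}.

\begin{theorem}\label{thm:unweighted}
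Associahedron diagonals exist. Each such diagonal $\Gamma$ defines a tensor product $A_1\otimes_\Gamma A_2$ of $\Ainf$-algebras, not necessarily unital, such that:
\begin{enumerate}[label=\textup{(A\arabic*)}]
\item\label{A1} Its underlying complex is $A_1\otimes_R A_2$.
\item\label{A2} For \textit{dg} algebras it is the usual tensor product.
\item\label{A3} Quasi-isomorphisms $A_i\to B_i$ give a quasi-isomorphism $A_1\otimes_\Gamma A_2\to B_1\otimes_\Gamma B_2$.
\item\label{A4} $(A_1\otimes_\Gamma A_2)\otimes_\Gamma A_3\cong A_1\otimes_\Gamma(A_2\otimes_\Gamma A_3)$.
\item\label{A5} Its isomorphism class does not depend on $\Gamma$.
\end{enumerate}
\end{theorem}

\subsection{Statement of results in the weighted case}

A weighted algebra has operations $\mu_n^w$ with $n$ inputs and \emph{weight} $w\ge0$. Those of weight $0$ form the \emph{undeformed} $\Ainf$-algebra, and the algebra is \emph{weighted trivially} if all the others vanish. A \emph{weighted algebra diagonal} expresses each $\mu_n^w$ on a tensor product by pairs of weighted trees. We call it \emph{reduced} if the weights in each such pair add up to at least~$w$. Full definitions are in Sections~\ref{sec:algebras} and~\ref{sec:diagonals}.

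\begin{theorem}\label{thm:weighted}
Every seed is the seed of a weighted algebra diagonal, which may be chosen reduced. Any weighted algebra diagonal $\Gamma$ defines a tensor product $A_1\otimes_\Gamma A_2$ of strictly unital weighted algebras, such that:
\begin{enumerate}[label=\textup{(wA\arabic*)}]
\item\label{wA1} Its undeformed algebra $C$ is the tensor product of the undeformed algebras, formed with the weight $0$ part of $\Gamma$. If $A_1$ and $A_2$ are weighted trivially, then $A_1\otimes_\Gamma A_2$ is $C$ weighted trivially. This is an equality if $\Gamma$ is reduced, and for every $\Gamma$ it holds via an isomorphism which is the identity in weight~$0$.
\item\label{wA2} If $f^i\colon A_i\to B_i$ are quasi-isomorphisms, not assumed unital, then $A_1\otimes_\Gamma A_2$ and $B_1\otimes_\Gamma B_2$ are joined by a zigzag of two quasi-isomorphisms. There is a single quasi-isomorphism from the first to the second if, for each $i$, either $\kk_i$ acts centrally on $B_i$ \textup{(}for example $\kk_i=R$\textup{)} or the linear term of $f^i$ preserves the unit.
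\item\label{wA3} If $\Gamma$ and $\Gamma'$ have the same seed, then $A_1\otimes_\Gamma A_2\cong A_1\otimes_{\Gamma'}A_2$.
\end{enumerate}
\end{theorem}

The wording differs from that of~\cite{LOT} at two points where the literal statement fails. Projectivity alone, which is assumed there, does not give~\ref{A3} or~\ref{wA2} for unbounded complexes over a general ring. Also, equality in~\ref{wA1} does not hold for every diagonal. Counterexamples are given in Warnings~\ref{warn:flat} and~\ref{warn:reduced}. In the other direction, the argument of~\cite{LOT} treats quasi-isomorphisms that preserve the unit, while~\ref{wA2} covers all of them.

\subsection{The proof and earlier work}

There are three steps.

The first is contractibility of the weighted trees complex. The proof in~\cite[Section~5.2]{LOT} combines a homotopy defined by depth-first search, a spectral sequence, Stasheff's theorem on associahedra~\cite{Stasheff}, and a second homotopy. We instead cut each tree at its root and compare the result with the bar complex of $\F[x,c]$. This is the comparison argument behind the Koszul criterion for operads~\cite{GK,LV}, applied to associative algebras with a central element.

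The second is existence and uniqueness of diagonals. Existence follows by the same induction as in~\cite{LOT} (compare~\cite{AT}). For uniqueness, \cite{LOT} introduces three-colored ``transformation trees'', proves that they form a contractible complex, adjoins units to it, and constructs a diagonal on it. We observe that two products of the \emph{same} algebras can be compared inside the original trees complex. In the unweighted, characteristic zero setting, Amorim--Tu~\cite{AT} compare diagonals by homotopies of operad maps.

The third is invariance under quasi-isomorphism. In~\cite{LOT}, homomorphisms are tensored using transformation trees, as they are with multiplihedra in~\cite{SU,LAM}; for this they must first be made strictly unital. We replace a homomorphism by two strict ones, which can be tensored naively. The algebra between them is a \emph{triangle algebra} in the sense of Perutz--Sheridan~\cite[Section~2.4]{PS}; see also the mapping cocylinders of Hicks~\cite[Appendix~D]{Hicks}. We build it from a bar resolution, which makes it strictly unital even when the homomorphism is not.

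The only substantial outside input is the computation of $\Tor$ for a polynomial ring, stated in Section~\ref{sec:contractible}. No result of~\cite{LOT} is used.

\section{Weighted \texorpdfstring{$\Ainf$}{A-infinity}-algebras and weighted trees}\label{sec:algebras}

\begin{convention}
Fix a commutative $R$-algebra $\kk$. Algebras are graded $\kk$-bimodules, maps are bimodule maps, and $\cT A=\bigoplus_{n\geq0}A^{\otimes_\kk n}$. Differentials have degree $-1$. The \emph{order} of a pair $(n,w)$ of non-negative integers is $n+2w$, and the pair is \emph{stable} if its order is at least $2$. Thus only $(0,0)$ and $(1,0)$ are unstable.
\end{convention}

\subsection{Weighted algebras and homomorphisms}

The definitions in this section are those of~\cite{LOT}. They are special cases of the filtered notions of~\cite{FOOO}.

\begin{definition}
A \emph{weighted algebra} with weight grading $\kappa$ is a bimodule $A$ with maps $\mu_n^w\colon A^{\otimes n}\to A$ of degree $n-2+\kappa w$, with $\mu_0^0=0$, such that $\mu=\sum t^w\mu_n^w$ satisfies $\mu\hat\mu=0$. Here $\hat\mu\colon\cT A\ser\to\cT A\ser$ applies $\mu$ to one substring, possibly empty, in all ways. We write $\bdy=\mu_1^0$. The algebra is \emph{strictly unital} if it has an element $\one$ with $\mu_2^0(\one,a)=\mu_2^0(a,\one)=a$, such that every other operation vanishes when an input is $\one$. The element $\one$ then commutes with $\kk$.

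A \emph{homomorphism} $f\colon A\to B$ consists of maps $f_n^w\colon A^{\otimes n}\to B$ of degree $n-1+\kappa w$, with $f_0^0=0$, such that $f=\sum t^wf_n^w$ satisfies $\mu^B\hat f=f\hat\mu^A$. Here $\hat f$ cuts a string into substrings, possibly empty, in all ways and applies $f$ to each. Equivalently, $\hat f\colon\cT A\ser\to\cT B\ser$ is a map of \textit{dg} coalgebras, and homomorphisms are composed as such. The \emph{linear term} of $f$ is $f_1^0$. We call $f$ \emph{strict} if it equals its linear term, and a \emph{quasi-isomorphism} if its linear term is one.
\end{definition}

\begin{lemma}\label{lem:iso}
A homomorphism whose linear term is the identity is an isomorphism.
\end{lemma}
\begin{proof}
Give $t^j a_1\otimes\dots\otimes a_\ell$ the height $\ell-2j$. Then $\hat f-\id$ lowers height, and modulo $t^N$ the height is bounded below. So $\hat f-\id$ is locally nilpotent modulo each $t^N$, and $\hat f$ is invertible. The inverse is a map of \textit{dg} coalgebras fixing the empty string modulo $t$, hence comes from a homomorphism.
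\end{proof}

\subsection{Solving the structure equations}

Let $\cO$ be a non-symmetric \textit{dg} operad over $\F$. A \emph{family} in $\cO$ is a collection of elements $a_n^w\in\cO(n)$ with $a_0^0=0$. Given families, set
\[
a\circ b=\sum_i a\circ_i b,\qquad
a\langle f\rangle=\sum a(f,\dots,f),\qquad
a\langle f;g\rangle=\sum a(f,\dots,f,g,f,\dots,f),
\]
where the sums run over all components and positions, and weights add. Each component of the result is a finite sum. We have
\begin{equation}\label{eq:identities}
(a\circ b)\circ b=a\circ(b\circ b),\qquad
a\langle f\rangle\circ b=a\langle f;f\circ b\rangle,\qquad
(a\circ b)\langle f\rangle=a\langle f;b\langle f\rangle\rangle.
\end{equation}
All three follow from associativity of composition. In the first, the terms in which the two copies of $b$ enter different inputs of $a$ occur twice and cancel.

A \emph{structure} in $\cO$ is a family $\alpha$, supported on stable pairs, with
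\begin{equation}\label{eq:structure}
\bdy\alpha=\alpha\circ\alpha.
\end{equation}
A \emph{morphism} from a structure $\alpha$ to a structure $\beta$ is a family $f$ with
\begin{equation}\label{eq:morphism}
\bdy f=f\circ\alpha+\beta\langle f\rangle.
\end{equation}
Up to the conditions on degrees, a weighted algebra with underlying complex $(A,\bdy)$ is a structure in $\End(A)$. A homomorphism $A\to B$ is a morphism in $\End(A\oplus B)$ with components in $\Hom(A^{\otimes n},B)$.

By stability, a component of order $d$ on the right of~\eqref{eq:structure} or~\eqref{eq:morphism} involves the unknown family only in orders less than $d$. We call such a component an \emph{obstruction}. The following standard lemma underlies all our inductions.

\begin{lemma}\label{lem:cycle}
If~\eqref{eq:structure} holds in orders less than $d$, its obstructions of order $d$ are cycles. If $\alpha$ and $\beta$ are structures, the same is true of~\eqref{eq:morphism}.
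\end{lemma}
\begin{proof}
In order $d$ we have $\bdy(\alpha\circ\alpha)=(\alpha\circ\alpha)\circ\alpha+\alpha\circ(\alpha\circ\alpha)=0$. For the second claim, let $E=\bdy f+f\circ\alpha+\beta\langle f\rangle$. By the Leibniz rule and~\eqref{eq:identities},
\begin{align*}
\bdy E&=\bdy f\circ\alpha+f\circ(\alpha\circ\alpha)+(\beta\circ\beta)\langle f\rangle+\beta\langle f;\bdy f\rangle,\\
E\circ\alpha&=\bdy f\circ\alpha+f\circ(\alpha\circ\alpha)+\beta\langle f;f\circ\alpha\rangle,\\
\beta\langle f;E\rangle&=\beta\langle f;\bdy f\rangle+\beta\langle f;f\circ\alpha\rangle+(\beta\circ\beta)\langle f\rangle.
\end{align*}
So $\bdy E=E\circ\alpha+\beta\langle f;E\rangle$. In order $d$ the right side involves only lower orders of $E$, and so vanishes. Since $\bdy E$ is the boundary of the obstruction, we are done.
\end{proof}

\subsection{The weighted trees complex}

Consider the free non-symmetric operad over $\F$ with one generator $\Psi_n^w$ for each stable pair, and differential $\bdy\Psi=\Psi\circ\Psi$. By~\eqref{eq:identities}, $\bdy^2=0$. A basis is given by the planar rooted trees whose vertices are labelled by generators, and $\bdy$ splits one vertex in two in all ways. For stable $(n,w)$, the \emph{weighted trees complex} $X^{n,w}$ is spanned by the trees with $n$ inputs and total weight $w$. It is graded by \emph{dimension}: $\dim\Psi_n^w=n+2w-2$, and dimension is additive over vertices. So the trees of dimension $0$ are those built from $\Psi_2^0$ and $\Psi_0^1$.

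Put $\tX^{n,w}=X^{n,w}$ for stable $(n,w)$. Let $\tX^{1,0}$ be spanned by the identity tree $\triv$, and $\tX^{0,0}$ by a new element $\top$, the \emph{stump}. Both are cycles of dimension $0$. Extend composition by the rules $\Psi_2^0\circ_i\top=\triv$ for $i=1,2$, and $\Psi_n^w\circ_i\top=0$ for all other generators. The order in which the rules are applied is immaterial, since both ways of simplifying $\Psi_2^0(\top,\top)$ give $\top$.

These rules respect $\bdy$. Indeed, let $(n,w)\ne(2,0)$. In $(\bdy\Psi_n^w)\circ_i\top$, a term survives only if the stump enters a vertex $\Psi_2^0$. There are exactly two such terms, one with the stump as left input and one with it as right input. Both equal $\Psi_{n-1}^w$, so they cancel.

Thus $\tX=\bigoplus\tX^{n,w}$ is a \textit{dg} operad. It acts on every strictly unital weighted algebra, with $\Psi_n^w$ acting as $\mu_n^w$ and $\top$ as $\one$. A tree $T$ of weight $w$ acts by an operation $\mu(T)$ of degree $\dim T+(\kappa-2)w$.

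\section{The weighted trees complex is contractible}\label{sec:contractible}

For a tree $T\in\tX^{n,w}$, let $\epsilon(T)=x^nc^w\in\F[x,c]$ if $\dim T=0$, and $\epsilon(T)=0$ otherwise. Then $\epsilon\bdy=0$, because $\bdy\Psi_3^0$ and $\bdy\Psi_1^1$ each have two terms.

\begin{theorem}\label{thm:contractible}
For all $n,w\geq0$, the map $\epsilon\colon\tX^{n,w}\to\F\cdot x^nc^w$ is a quasi-isomorphism.
\end{theorem}

We compare with a complex $K$ whose basis consists of the symbols $[p_1|\cdots|p_j]_v$, where $j,v\geq0$ and the $p_i$ are non-constant monomials in $x$ and $c$. Such a symbol has degree $j+2v$. The differential is $d'+d''$, where
\begin{align*}
d'[p_1|\cdots|p_j]_v&=\sum_{i=1}^{j-1}[p_1|\cdots|p_ip_{i+1}|\cdots|p_j]_v,\\
d''[p_1|\cdots|p_j]_v&=\sum_{i=0}^{j}[p_1|\cdots|p_i|c|p_{i+1}|\cdots|p_j]_{v-1},
\end{align*}
and $d''=0$ when $v=0$. Terms of $(d')^2$ and of $(d'')^2$ cancel in pairs. So do the terms of $d'd''+d''d'$, because $p_ic=cp_i$. Let $K^{n,w}$ be the subcomplex spanned by the symbols with $p_1\cdots p_j=x^nc^{w-v}$.

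For fixed $v$, the differential $d'$ is that of the normalized bar complex, whose homology is $\Tor^{\F[x,c]}(\F,\F)$. By the Koszul resolution, this has one generator for each of the monomials $1$, $x$, $c$, $xc$, and no others~\cite[Sections~4.5 and~8.6]{Weibel}. The generators are represented by
\begin{equation}\label{eq:tor}
[\ ],\qquad[x],\qquad[c],\qquad[x|c]+[c|x].
\end{equation}

\begin{lemma}\label{lem:K}
If $(n,w)$ is stable, then $K^{n,w}$ is acyclic.
\end{lemma}
\begin{proof}
Filter by $v$, so that the associated graded differential is $d'$. If $n\geq2$, its homology is zero by~\eqref{eq:tor}. If $n\leq1$, then $w\geq1$ and its homology has two generators. These cancel, since
\[
d''[\ ]_w=[c]_{w-1}\qquad\text{and}\qquad d''[x]_w=[x|c]_{w-1}+[c|x]_{w-1}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:contractible}]
We induct on the order, the unstable cases being trivial. Let $(n,w)$ be stable, and let $Q$ be the quotient of $K^{n,w}$ by the span of the cycle $[x^nc^w]_0$. Its basis consists of the symbols with $(j,v)$ stable. By Lemma~\ref{lem:K}, the homology of $Q$ is $\F$, in degree $2$.

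A tree in $X^{n,w}$ is uniquely of the form $\Psi_j^v(T_1,\dots,T_j)$, with $(j,v)$ stable and no $T_i$ a stump. Each $T_i$ has order less than $n+2w$. Define
\[
\phi\colon X^{n,w}\to Q,\qquad
\phi\bigl(\Psi_j^v(T_1,\dots,T_j)\bigr)=[\epsilon T_1|\cdots|\epsilon T_j]_v .
\]
This raises degree by $2$, and it is a chain map. Indeed, the terms $\bdy T_i$ are killed by $\epsilon$. A splitting of the root vertex is also killed, unless the vertex farther from the output is $\Psi_2^0$ or $\Psi_0^1$. These two cases give $d'$ and $d''$. The terms of $d'+d''$ that would require an unstable root vertex are multiples of $[x^nc^w]_0$.

Filter both sides by $j+2v$. On associated graded complexes, $\phi$ is a direct sum of maps
\[
\epsilon^{\otimes j}\colon\tX^{n_1,w_1}\otimes\dots\otimes\tX^{n_j,w_j}\longrightarrow
\F\cdot[x^{n_1}c^{w_1}|\cdots|x^{n_j}c^{w_j}]_v .
\]
These are quasi-isomorphisms, by induction and the K\"unneth theorem. The filtrations are finite, so $\phi$ is a quasi-isomorphism. Hence the homology of $X^{n,w}$ is $\F$, in dimension $0$. As $\epsilon$ is non-zero on every tree of dimension $0$, it induces an isomorphism.
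\end{proof}

\section{Weighted diagonals}\label{sec:diagonals}

\begin{convention}
In this section tensor products are over $\F$. We write $R_0$ for the degree zero part of $R$, and $Y_1,Y_2$ are formal variables of dimension $0$.
\end{convention}

Define
\[
\cD^{n,w}=\bigoplus_{0\leq w_1,w_2\leq w}Y_1^{w-w_1}Y_2^{w-w_2}\,R_0\otimes\tX^{n,w_1}\otimes\tX^{n,w_2}.
\]
Under factorwise composition these form a \textit{dg} operad $\cD$. The summands with $w_1+w_2\geq w$ form a suboperad $\cD_{\mathrm{red}}$. By Theorem~\ref{thm:contractible} and the K\"unneth theorem, each summand has no homology in positive dimensions, and a $0$-chain in it is a boundary exactly when its coefficients sum to zero.

\begin{definition}\label{def:diagonal}
A \emph{seed} is an element
\[
\cS=r_0\,\Psi_0^1\otimes\Psi_0^1+r_1Y_1\,\top\otimes\Psi_0^1+r_2Y_2\,\Psi_0^1\otimes\top,\qquad r_i\in R_0.
\]
A \emph{weighted algebra diagonal} with seed $\cS$ is a structure $\gamma$ in $\cD$ such that $\gamma_n^w\in\cD^{n,w}$ has dimension $n+2w-2$, and
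\[
\gamma_2^0=\Psi_2^0\otimes\Psi_2^0,\qquad\gamma_0^1=\cS.
\]
It is \emph{reduced} if it lies in $\cD_{\mathrm{red}}$. An \emph{associahedron diagonal} is the same data in weight $0$ only.
\end{definition}

The operad of trees is free, so $\gamma$ is equivalent to the dimension-preserving chain maps $\Gamma\colon X^{n,w}\to\cD^{n,w}$, compatible with composition, that send $\Psi_n^w$ to $\gamma_n^w$. This is the form used in~\cite[Section~6.2]{LOT}. It is also required there that no term of $\Gamma(T)$ have both factors in $\{\triv,\top\}$. That is automatic: such a term has dimension $0$, and $\Gamma$ maps trees of dimension $0$ into $\cD_{\mathrm{red}}$.

\begin{proposition}\label{prop:exist}
There is a reduced diagonal with any given seed. Its weight $0$ part may be prescribed to be any associahedron diagonal.
\end{proposition}
\begin{proof}
We solve~\eqref{eq:structure} in $\cD_{\mathrm{red}}$ by induction on the order $d$. The components of order $2$ are given. An obstruction of order $d\geq3$ is a cycle of dimension $d-3$, by Lemma~\ref{lem:cycle}, so it is a boundary if $d>3$. For $d=3$ it has the form $\gamma_2^0\circ_1y+\gamma_2^0\circ_2y$, where $y=\gamma_2^0$ or $y=\cS$. Each term of $y$ contributes its coefficient twice to the same summand, so this is a boundary as well. The equations of weight $0$ involve no other weights, so any solution of them may be used.
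\end{proof}

\begin{proposition}\label{prop:unique}
If $\gamma$ and $\gamma'$ are diagonals with the same seed, there is a morphism $\theta$ from $\gamma$ to $\gamma'$ in $\cD$, with $\theta_1^0=\triv\otimes\triv$ and with $\theta_n^w\in\cD^{n,w}$ of dimension $n+2w-1$. If $\gamma$ and $\gamma'$ agree in weight $0$, one can take $\theta_n^0=0$ for $n\geq2$.
\end{proposition}
\begin{proof}
We solve~\eqref{eq:morphism} by induction on the order $d$. In order $2$ the obstruction is $\gamma_n^w+\gamma_n'^w=0$. In order $d>2$ it is a cycle of dimension $d-2>0$, by Lemma~\ref{lem:cycle}, and hence a boundary. For the last statement, if $\theta_j^0=0$ for $2\leq j<n$, then the obstruction to $\theta_n^0$ is $\gamma_n^0+\gamma_n'^0=0$.
\end{proof}

\section{Algebraic applications of weighted diagonals}\label{sec:applications}

\begin{convention}
For $i=1,2$, algebras over $\kk_i$ have weight grading $\kappa_i$. As in~\cite[Section~7]{LOT}, we fix elements $Y_i\in\kk_i$ of degree $\kappa_i-2$ that act centrally on these algebras.
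\end{convention}

\subsection{Tensor products of weighted algebras}

Let $A_i$ be strictly unital weighted algebras over $\kk_i$. The operad $\cD$ acts on the complex $A_1\otimes_RA_2$ of $(\kk_1\otimes_R\kk_2)$-bimodules, with $rY_1^aY_2^b\,S\otimes T$ acting as $r\,Y_1^a\mu(S)\otimes Y_2^b\mu(T)$. An element of $\cD^{n,w}$ of dimension $d$ acts with degree $d+(\kappa-2)w$, where $\kappa=\kappa_1+\kappa_2-2$. So a diagonal $\Gamma$ makes $A_1\otimes_RA_2$ a weighted algebra with weight grading $\kappa$. This is $A_1\otimes_\Gamma A_2$.

A strict homomorphism that preserves the unit commutes with the action of $\tX$. The tensor product of two such maps is therefore again a strict homomorphism. To prove~\ref{wA2}, we reduce to this case.

\subsection{Replacing a homomorphism by strict ones}

We first recall the triangle algebra~\cite[Section~2.4]{PS}. A \emph{bimodule} over weighted algebras $A$ and $B$ is a $\kk$-bimodule $M$ with an operation $m=\sum t^wm^w\colon\cT A\otimes M\otimes\cT B\to M\ser$ satisfying the $\Ainf$ relation on all strings $(a_1,\dots,a_i,y,b_1,\dots,b_j)$. Then $A\oplus M\oplus B$ is a weighted algebra. Its operation $\mu$ is $m$ on these strings, $\mu^A$ on strings from $A$, and $\mu^B$ on strings from $B$. It is $\mu_0^A+\mu_0^B$ on the empty string, and zero on all other strings. We call $M$ \emph{strictly unital} if $\one_A+\one_B$ is a strict unit for $\mu$.

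Let $\xi\in M$ have degree $-1$, commute with $\kk$, and satisfy $m^0(\xi)=0$. Twist the operations by $\xi$:
\[
\mu^\xi(p_1,\dots,p_n)=\sum\mu(\xi,\dots,\xi,p_1,\xi,\dots,\xi,p_n,\xi,\dots,\xi).
\]
The sum is finite, as $\mu$ vanishes on strings with two letters from $M$. The relation for $\mu^\xi$ is the relation for $\mu$ with copies of $\xi$ inserted in all ways, and the weight $0$ curvature is $m^0(\xi)=0$. So we obtain a weighted algebra $P(M,\xi)$, with differential
\begin{equation}\label{eq:cone}
\bdy(a,y,b)=\bigl(\bdy a,\ \bdy y+m^0(a,\xi)+m^0(\xi,b),\ \bdy b\bigr).
\end{equation}
A strict unit remains one, because the two new terms $\mu(\one,\xi)$ and $\mu(\xi,\one)$ cancel. The twist changes only $M$-components, so the projections $\pi$ to $A$ and $\rho$ to $B$ are strict homomorphisms.

A homomorphism $f\colon A\to B$ makes $B$ a bimodule, with operation
\begin{equation}\label{eq:nu}
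\nu(\mathbf a,b,\mathbf b)=\mu^B(\hat f(\mathbf a),b,\mathbf b),\qquad\mathbf a\in\cT A,\ \mathbf b\in\cT B.
\end{equation}
Since $\hat f$ is a map of \textit{dg} coalgebras, the relation for $\nu$ is the relation for $\mu^B$ evaluated on $\hat f(\mathbf a)\otimes b\otimes\mathbf b$. This bimodule need not be strictly unital, but its bar resolution is.

\begin{lemma}\label{lem:span}
Let $f\colon A\to B$ be a homomorphism between strictly unital weighted algebras, with $f_1^0(\one)+\one=\bdy h$ for some $h\in B$. Then there are a strictly unital weighted algebra $P$, strict unit-preserving homomorphisms $\pi\colon P\to A$ and $\rho\colon P\to B$, and a chain map $\sigma\colon A\to P$, such that
\[
\pi\sigma=\id,\qquad\rho\sigma=f_1^0,
\]
and $\ker\pi$ is contractible as a complex of $R$-modules. If $h$ commutes with $\kk$, then $\ker\pi$ is contractible as a complex of $\kk$-bimodules.
\end{lemma}
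\begin{proof}
Let $M=A\otimes\cT A\otimes B$. We write its elements as $[a;a_1,\dots,a_\ell;b]$, in degree $|a|+|b|-1+\sum(|a_i|+1)$. View an element of $\cT A\otimes M\otimes\cT B$ as a single string in which $a$ and $b$ are marked. Let $D$ be the sum of all ways of applying an operation to one substring, possibly empty, that does not contain both marked letters. The operation is $\mu^A$ if the substring lies to the left of $b$, $\nu$ if it contains $b$, and $\mu^B$ if it lies to the right of $b$. The output is marked if one of the inputs was.

In $D^2$, two operations on disjoint substrings occur in both orders and cancel. The nested pairs add up to the relations for $\mu^A$, $\nu$ and $\mu^B$. So $D^2=0$, and the component $m$ of $D$ with values in $M\ser$ makes $M$ a bimodule. Letters to the left of $a$ enter only $\mu^A$, and letters to the right of $b$ enter only $\mu^B$; neither is ever fed to $f$. Hence strict unitality of $A$ and $B$ implies that of $M$.

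Put $\xi=[\one;\,;\one]$ and $P=P(M,\xi)$. Define maps $\iota\colon B\to M$, $e\colon M\to B$ and $s\colon M\to M$ by
\begin{align*}
\iota(b)&=[\one;\,;b],\\
e[a;a_1,\dots,a_\ell;b]&=\nu^0(a,a_1,\dots,a_\ell,b),\\
s[a;a_1,\dots,a_\ell;b]&=[\one;a,a_1,\dots,a_\ell;b].
\end{align*}
Clearly $\iota$ is a chain map, and the weight $0$ relation for $\nu$ says that $e$ is one. Moreover
\begin{equation}\label{eq:homotopy}
\bdy s+s\bdy=\id+\iota e.
\end{equation}
Indeed, in $\bdy s$, the only non-zero operation involving the new $\one$ is $\mu_2^0(\one,a)$, which gives $\id$. The operation on the substring from $a$ to $b$ gives $\iota e$. The remaining terms are those of $s\bdy$.

On the other side, $e\iota(b)=\mu_2^0(f_1^0(\one),b)$, and $b\mapsto\mu_2^0(h,b)$ is a homotopy from $e\iota$ to the identity. This homotopy is $R$-linear, and is a bimodule map if $h$ commutes with $\kk$. So $\iota$ is a homotopy equivalence in the corresponding sense.

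We have $m^0(a,\xi)=[a;\,;\one]$ and $m^0(\xi,b)=\iota(b)$. By~\eqref{eq:cone}, $\ker\pi$ is the cone of $\iota$, and so is contractible. Finally, set
\[
\sigma(a)=\bigl(a,\ s[a;\,;\one],\ f_1^0(a)\bigr).
\]
Since $e[a;\,;\one]=f_1^0(a)$, equations~\eqref{eq:cone} and~\eqref{eq:homotopy} show that $\sigma$ is a chain map.
\end{proof}

The next lemma is a form of the familiar fact that acyclic fibrations of $\Ainf$-algebras have sections (compare~\cite{Lefevre} and~\cite[Section~5.2]{MR}).

\begin{lemma}\label{lem:section}
Let $\pi\colon P\to A$ be a strict homomorphism whose kernel is a contractible complex of bimodules. Then any chain map $\sigma$ with $\pi\sigma=\id$ is the linear term of a homomorphism $g\colon A\to P$.
\end{lemma}
\begin{proof}
Let $\alpha$ and $\beta$ be the structures of $A$ and $P$. We solve~\eqref{eq:morphism} by induction on the order, with $g_1^0=\sigma$ and all other components taking values in $\ker\pi$. Since $\pi$ is strict and $\pi g=\id$, composing the next obstruction with $\pi$ gives $\alpha_n^w+\alpha_n^w=0$. By Lemma~\ref{lem:cycle}, the obstruction is therefore a cycle in the contractible complex $\Hom(A^{\otimes n},\ker\pi)$. Choose $g_n^w$ in this complex with that boundary.
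\end{proof}

\subsection{Proofs of the main theorems}

\begin{proof}[Proof of Theorem~\ref{thm:weighted}]
Existence is Proposition~\ref{prop:exist}. For~\ref{wA3}, let the morphism $\theta$ of Proposition~\ref{prop:unique} act on $A_1\otimes_RA_2$. This gives a homomorphism whose linear term is the identity, and Lemma~\ref{lem:iso} applies.

The first assertion of~\ref{wA1} holds by definition. Suppose the $A_i$ are weighted trivially. If $\Gamma$ is reduced and $w>0$, every term of $\gamma_n^w$ contains a vertex of positive weight, and so acts by zero. For general $\Gamma$, Proposition~\ref{prop:exist} gives a reduced diagonal with the same seed and the same weight $0$ part. Proposition~\ref{prop:unique} then gives an isomorphism between the two products which is the identity in weight $0$.

For~\ref{wA2}, the quasi-isomorphism $f^i$ induces a ring isomorphism on homology, so $(f^i)_1^0(\one)+\one=\bdy h_i$ for some $h_i$. Apply Lemma~\ref{lem:span} to each $f^i$ and tensor the results. We obtain strict homomorphisms
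\[
A_1\otimes_\Gamma A_2\xleftarrow{\ \pi=\pi_1\otimes\pi_2\ }P_1\otimes_\Gamma P_2\xrightarrow{\ \rho=\rho_1\otimes\rho_2\ }B_1\otimes_\Gamma B_2,
\]
and a chain map $\sigma=\sigma_1\otimes\sigma_2$ with $\pi\sigma=\id$. As complexes, $P_i\cong A_i\oplus\ker\pi_i$. Hence $\ker\pi$ is contractible over $R$, and $\pi$ and $\sigma$ are quasi-isomorphisms. By K-flatness, so is $\rho\sigma=(f^1)_1^0\otimes(f^2)_1^0$. Therefore $\rho$ is a quasi-isomorphism.

Under the additional hypothesis of~\ref{wA2}, each $h_i$ either commutes with $\kk_i$ automatically or may be taken to be zero. Then $\ker\pi$ is contractible as a complex of bimodules. Lemma~\ref{lem:section} extends $\sigma$ to a homomorphism $g$, and $\rho g$ is the required quasi-isomorphism.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:unweighted}]
We restrict everything to weight $0$. The stump then never occurs, so units are not needed. Existence and~\ref{A5} follow from Propositions~\ref{prop:exist} and~\ref{prop:unique} as before, and~\ref{A1} holds by definition. For $n\geq3$, the chain $\gamma_n^0$ has positive dimension, so each of its terms has a vertex with at least three inputs. This gives~\ref{A2}.

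The two sides of~\ref{A4} come from the structures $(\Gamma\otimes\id)\gamma$ and $(\id\otimes\Gamma)\gamma$ in the operad with components $R_0\otimes(\tX^{n,0})^{\otimes3}$, $n\geq1$. These structures agree in order $2$, and the operad has no homology in positive dimensions. Those are the only facts used in the proof of Proposition~\ref{prop:unique}, so it applies and gives~\ref{A4}.

For~\ref{A3} we need a non-unital substitute for Lemma~\ref{lem:span}. Given $f\colon A\to B$, adjoin a strict unit to $B$. Formula~\eqref{eq:nu} makes $M=B\oplus\kk\one$, shifted down by one, a bimodule over $A$ and $B$. The subspace $P=A\oplus B\oplus B$ of $P(M,\one)$ is closed under the operations, and its differential is $\bdy(a,y,b)=(\bdy a,\ \bdy y+f_1^0(a)+b,\ \bdy b)$. So $\ker\pi$ is the cone of the identity, and $\sigma(a)=(a,0,f_1^0(a))$ is a chain map. The proof of~\ref{wA2} now applies unchanged.
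\end{proof}

\subsection{Two counterexamples}

Nothing above depends on these examples. They explain the wording of the theorems.

\begin{warning}\label{warn:flat}
K-flatness was used only to know that $(f^1)_1^0\otimes(f^2)_1^0$ is a quasi-isomorphism. Freeness does not ensure this, by a classical example (compare~\cite{Spaltenstein}). Let $R=\F[u]/(u^2)$, and let $N$ be the acyclic complex with basis $e_i$, $i\in\mathbb Z$, and $\bdy e_i=ue_{i-1}$. The square-zero extension $A=R\oplus N$ is a unital \textit{dg} algebra quasi-isomorphic to $R$. Every boundary in $N\otimes_RN$ is a sum of an even number of elements $u\,e_i\otimes e_j$, so each of these cycles is non-zero in homology. Thus $A\otimes_RA$ has homology in every degree, while $R\otimes_RR$ does not.
\end{warning}

\begin{warning}\label{warn:reduced}
Start from a reduced diagonal, and add $Y_1Y_2\,\bdy(\Psi_5^0\otimes\Psi_5^0)$ to $\gamma_5^1$. The equations of order at most $7$ still hold, and the induction of Proposition~\ref{prop:exist}, run in $\cD$, completes these terms to a diagonal. Take $R=\F$, $\kappa_i=2$ and $Y_i=1$. Let both factors be the free strictly unital $\Ainf$-algebra $\bigoplus_n\tX^{n,0}$, weighted trivially. On five copies of $\triv\otimes\triv$, the operation $\mu_5^1$ of the tensor product has the value $\bdy(\Psi_5^0\otimes\Psi_5^0)\neq0$. So for this diagonal the isomorphism in~\ref{wA1} is not an equality.
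\end{warning}

\begin{thebibliography}{FOOO09}

\bibitem[Amo16]{Amorim}
L.~Amorim, \emph{Tensor product of filtered $A_\infty$-algebras}, J. Pure Appl. Algebra \textbf{220} (2016); arXiv:1404.7184.

\bibitem[AT13]{AT}
L.~Amorim and J.~Tu, \emph{Tensor product of cyclic $A_\infty$-algebras and their Kontsevich classes}, arXiv:1311.4073.

\bibitem[FOOO09]{FOOO}
K.~Fukaya, Y.-G.~Oh, H.~Ohta, and K.~Ono, \emph{Lagrangian intersection Floer theory: anomaly and obstruction, Part I}, AMS/IP Stud. Adv. Math. \textbf{46}, 2009.

\bibitem[GK94]{GK}
V.~Ginzburg and M.~Kapranov, \emph{Koszul duality for operads}, Duke Math. J. \textbf{76} (1994), 203--272.

\bibitem[Hic19]{Hicks}
J.~Hicks, \emph{Wall-crossing from Lagrangian cobordisms}, arXiv:1911.09979.

\bibitem[LAM23]{LAM}
G.~Laplante-Anfossi and T.~Mazuir, \emph{The diagonal of the multiplihedra and the tensor product of $A_\infty$-morphisms}, J. \'Ec. polytech. Math. \textbf{10} (2023), 405--446.

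\bibitem[Lef03]{Lefevre}
K.~Lef\`evre-Hasegawa, \emph{Sur les $A_\infty$-cat\'egories}, Ph.D. thesis, Universit\'e Paris 7, 2003.

\bibitem[LOT20]{LOT}
R.~Lipshitz, P.~Ozsv\'ath, and D.~Thurston, \emph{Diagonals and A-infinity tensor products}, arXiv:2009.05222.

\bibitem[LV12]{LV}
J.-L.~Loday and B.~Vallette, \emph{Algebraic operads}, Grundlehren Math. Wiss. \textbf{346}, Springer, 2012.

\bibitem[MR22]{MR}
A.~Milham and C.~L.~Rogers, \emph{On the Goldman--Millson theorem for $A_\infty$-algebras in arbitrary characteristic}, arXiv:2205.13099.

\bibitem[MS06]{MS}
M.~Markl and S.~Shnider, \emph{Associahedra, cellular $W$-construction and products of $A_\infty$-algebras}, Trans. Amer. Math. Soc. \textbf{358} (2006), 2353--2372.

\bibitem[PS22]{PS}
T.~Perutz and N.~Sheridan, \emph{Constructing the relative Fukaya category}, arXiv:2203.15482.

\bibitem[Spa88]{Spaltenstein}
N.~Spaltenstein, \emph{Resolutions of unbounded complexes}, Compositio Math. \textbf{65} (1988), 121--154.

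\bibitem[Sta63]{Stasheff}
J.~Stasheff, \emph{Homotopy associativity of $H$-spaces.~I}, Trans. Amer. Math. Soc. \textbf{108} (1963), 275--292.

\bibitem[SU04]{SU}
S.~Saneblidze and R.~Umble, \emph{Diagonals on the permutahedra, multiplihedra and associahedra}, Homology Homotopy Appl. \textbf{6} (2004), 363--411.

\bibitem[Wei94]{Weibel}
C.~Weibel, \emph{An introduction to homological algebra}, Cambridge Stud. Adv. Math. \textbf{38}, Cambridge University Press, 1994.

\end{thebibliography}

\end{document}
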